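\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Nonlocal curvature and limit sets]
{Nonlocal Curvature and Limit Sets via the Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a closed locally conformally flat manifold of positive scalar
curvature, and let $1<\gamma<2$. A theorem of R.~Zhang says that if the nonlocal
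curvature $Q_{2\gamma}$ is nonnegative, then the limit set of $\pi_1(M)$ has
Hausdorff dimension at most $\frac{n-2\gamma}{2}$, with strict inequality if
$Q_{2\gamma}$ is positive. We give a short proof. It rests on the mean value
inequality, Frostman's lemma and the minimum principle for the ordinary Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Curvature conditions on a locally conformally flat manifold restrict the size of
its limit set. Let $(M^n,g)$, $n\ge3$, be such a manifold, closed and connected,
with $R_g>0$. Schoen and Yau \cite{SY} showed that $M=\Omega/\Gamma$, where
$\Gamma\cong\pi_1(M)$ is a Kleinian group and $\Omega\subset\Sph^n$ is the
complement of its limit set $\Lambda$. They also bounded $\dimH\Lambda$ by
$\frac{n-2}{2}$. Chang, Hang and Yang \cite{CHY} lowered the bound to
$\frac{n-4}{2}$ when the fourth order curvature $Q_4$ is positive as well.

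Between these two cases lie the nonlocal curvatures $Q_{2\gamma}$, $1<\gamma<2$,
of \cite{GZ,CG}. Gonz\'alez, Mazzeo and Sire \cite{GMS} found the dimension
restriction that $Q_{2\gamma}>0$ imposes on a smooth singular set. Limit sets are
usually not smooth, and for them the result is the following main theorem of
Zhang \cite{Z}. As in that paper, $\Gamma$ is taken to be torsion-free and
$Q_{2\gamma}$ is defined through the filling $\Hyp^{n+1}/\Gamma$. We put
$\dimH\emptyset=-\infty$.

\begin{theorem}[Zhang]\label{t:main}
Let $(M^n,g)$, $n\ge3$, be closed and locally conformally flat with $R_g>0$. Let
$\Lambda$ be the limit set of $\pi_1(M)$, and let $1<\gamma<2$.
\begin{enumerate}
\item If $Q_{2\gamma}>0$, then $\dimH\Lambda<\frac{n-2\gamma}{2}$.
\item If $Q_{2\gamma}\ge0$, then $\dimH\Lambda\le\frac{n-2\gamma}{2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 in the arXiv version of \cite{Z} prints the range of $\gamma$ as
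$(1,\max\{2,n/2\})$, while the abstract and the proof there require $\gamma<2$.
This is a misprint: with the printed range the statement is false
(Example~\ref{e:range}). We treat all $\gamma\in(1,2)$ in all dimensions $n\ge3$.
This includes the critical case $n=2\gamma=3$, which needs a separate argument in
\cite{Z}.
\end{remark}

Here is the proof in outline. Write the lifted metric as $e^{2w}|dx|^2$, let
$d=\dist(\cdot,\Lambda)$, and set
\begin{equation}\label{e:constants}
\alpha=\gamma-1,\qquad m=\tfrac n2-\gamma,\qquad s=\tfrac n2+\gamma .
\end{equation}
Because $R_g>0$, the function $u=(e^{mw}-1)/m$ is superharmonic on all of $\R^n$.
The function $U=(-\Delta)^\alpha u$ is an integral of the amounts by which $u$
exceeds its spherical means. Hence $U\ge0$, and small spheres alone give
$U\ge c\,d^{-m-2\alpha}$ near $\Lambda$. The hypothesis $Q_{2\gamma}\ge0$ says
that $U$ is superharmonic off $\Lambda$. If $\dimH\Lambda>m$, then $\Lambda$
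carries a measure whose Newtonian potential blows up more slowly than $U$. The
minimum principle then puts $U$ above every multiple of this potential, which is
absurd.

The function $U$, the form of its lower bound, and the deduction of (1) from (2)
are taken from \cite{Z}, which in turn follows the plan of \cite{CHY}. What
changes is the proof of the two main steps. In \cite{Z} the lower bound for $U$
comes from a monotonicity formula proved with the Caffarelli--Silvestre extension,
a series of convergence lemmas for mollifications, and the theorem of Guillarmou
and Qing \cite{GQ} that $Q_{2\alpha}>0$. Proposition~\ref{p:lower} replaces all
three. The dimension bound in \cite{Z} comes from integrations by parts over
sublevel sets of $U$ and a criterion involving integrals of powers of $d$.
Proposition~\ref{p:dim} replaces these.

Our tools are classical. It is well known that positive superharmonic functions
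are supersolutions for $(-\Delta)^\alpha$, and that potentials of Frostman
measures bound the dimension of polar sets; see \cite{La,AG}. For the local
curvatures $R$ and $Q_4$, Ma and Qing \cite{MQ} have obtained dimension bounds by
potential theory, in a more general setting and by means of thin sets. Capacity
methods for singular fractional equations appear in \cite{AGHW}.

\section{Preliminaries}

\subsection{The Kleinian Group and the Conformal Factor}

The group $\Gamma$ is convex cocompact \cite{I}, so $\Lambda$ is empty or has at
least two points. In the first case there is nothing to prove, and we assume the
second. Identify $\Sph^n$ with $\R^n\cup\{\infty\}$ so that $\infty\in\Omega$.
Then $\Lambda\subset\R^n$ is compact, and $g$ lifts to $e^{2w}|dx|^2$ on
$\R^n\setminus\Lambda$. The lift is $\Gamma$-invariant and smooth at $\infty$, so
\begin{equation}\label{e:equiv}
e^{w(\phi x)}|\phi'(x)|=e^{w(x)}\quad(\phi\in\Gamma),\qquad
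\lim_{|x|\to\infty}|x|^2e^{w(x)}\in(0,\infty).
\end{equation}
Here $|\phi'|$ is the linear stretch factor of $\phi$. Distances are Euclidean,
$d(x)=\dist(x,\Lambda)$, and $c,C$ denote positive constants independent of the
point.

The next estimate is due to Chang, Qing and Yang; see \cite[Section 2.1]{Z}. We
include a proof, which uses the M\"obius invariant density of Ferrand \cite{F}.

\begin{lemma}\label{l:factor}
We have $e^{w}\ge c/d$ wherever $0<d\le2$.
\end{lemma}

\begin{proof}
Let $D=\diam\Lambda>0$ and
\[
\sigma(x)=\max_{\xi,\eta\in\Lambda}\frac{|\xi-\eta|}{|x-\xi|\,|x-\eta|}.
\]
M\"obius maps satisfy $|\phi p-\phi q|^2=|\phi'(p)|\,|\phi'(q)|\,|p-q|^2$, and
$|x|^2\sigma(x)\to D$ at infinity. So \eqref{e:equiv} holds with $\sigma$ in place
of $e^w$. The ratio $e^w/\sigma$ therefore descends to a positive continuous
function on the compact manifold $M$, whence $e^w\ge c\,\sigma$. Take $\xi$
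nearest to $x$, and $\eta$ with $|\xi-\eta|\ge D/2$. This gives
$\sigma\ge D/(2d(d+D))$.
\end{proof}

\subsection{The Curvature $Q_{2\gamma}$}\label{ss:Q}

We recall the definition from \cite{GZ,CG}, in the notation \eqref{e:constants}.
The hyperbolic manifold $(X,g_+)=\Hyp^{n+1}/\Gamma$ is conformally compact with
boundary $M$. Let $r$ be the geodesic defining function determined by $g$. Since
$R_g>0$, the spectrum of $-\Delta_{g_+}$ is $[n^2/4,\infty)$ by \cite{Le}. For
$\gamma\in(1,2)\setminus\{\frac32\}$ there is then exactly one solution of
\begin{equation}\label{e:poisson}
\Delta_{g_+}W+smW=0,\qquad W=r^mF+r^sG,\qquad
F,G\in C^\infty(\overline X),\quad F|_M=1 .
\end{equation}
One sets
\[
P_{2\gamma}1=N_\gamma\,G|_M,\qquad Q_{2\gamma}=m^{-1}P_{2\gamma}1,\qquad
N_\gamma=4^\gamma\,\mathbf\Gamma(\gamma)/\mathbf\Gamma(-\gamma),
\]
where $\mathbf\Gamma$ is Euler's function. The scattering operator depends
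holomorphically on $s$ in this range \cite{GZ}, and $Q_{2\gamma}(x)$ extends to a
continuous function of $(\gamma,x)\in(1,2)\times M$. This extension defines $Q_3$,
also when $n=3$. We use the same symbols for functions on $M$ and their lifts to
$\Omega$.

\section{The Fractional Laplacian of the Conformal Factor}

\subsection{Superharmonicity and a Lower Bound}

On $\R^n\setminus\Lambda$ define
\[
u=\int_0^w e^{mt}\,dt,
\]
so that $u=(e^{mw}-1)/m$ if $m\ne0$ and $u=w$ if $m=0$. By Lemma~\ref{l:factor},
$u(x)$ tends to the supremum of $u$ as $x$ approaches $\Lambda$. This supremum is
$+\infty$ if $m\ge0$ and $1/|m|$ if $m<0$. We give $u$ this value on $\Lambda$.
Let $\bar u(x,\rho)$ be the mean of $u$ over the sphere $\partial B(x,\rho)$.

\begin{lemma}\label{l:super}
The function $u$ is superharmonic on $\R^n$. In particular it is locally
integrable, and $\bar u(x,\rho)\le u(x)$ for all $x$ and $\rho$. Moreover
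$-\Delta u\ge c\,d^{-m-2}$ wherever $0<d\le2$.
\end{lemma}

\begin{proof}
Put $J=R_g/(2(n-1))$, so that $J\ge c>0$. The scalar curvature equation is
$-\Delta w=Je^{2w}+\frac{n-2}{2}|\nabla w|^2$. Since $\frac{n-2}{2}-m=\alpha>0$,
we get
\[
-\Delta u=e^{mw}\bigl(Je^{2w}+\alpha|\nabla w|^2\bigr)\ge c\,e^{(m+2)w}>0
\qquad\text{on }\R^n\setminus\Lambda .
\]
As $m+2>0$, Lemma~\ref{l:factor} gives the last assertion.

The function $u:\R^n\to(-\infty,+\infty]$ is continuous. It satisfies the mean
value inequality on small spheres about each point: off $\Lambda$ because
$\Delta u<0$, and on $\Lambda$ because there $u$ equals its supremum. Hence $u$ is
superharmonic \cite[Chapter 3]{AG}.
\end{proof}

By \eqref{e:equiv} and $-2m\le2\alpha-1<\alpha$, we have $u=O(|x|^\alpha)$ at
infinity. So the usual singular integral for $(-\Delta)^\alpha u$ defines a smooth
function on $\R^n\setminus\Lambda$. In polar coordinates it reads
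\begin{equation}\label{e:U}
U(x):=(-\Delta)^\alpha u(x)
=c_{n,\alpha}\int_0^\infty\frac{u(x)-\bar u(x,\rho)}{\rho^{1+2\alpha}}\,d\rho,
\qquad c_{n,\alpha}>0 .
\end{equation}

\begin{proposition}\label{p:lower}
We have $U\ge0$ on $\R^n\setminus\Lambda$, and $U\ge c\,d^{-m-2\alpha}$ wherever
$0<d\le1$.
\end{proposition}

\begin{proof}
The integrand in \eqref{e:U} is nonnegative by Lemma~\ref{l:super}. Fix $x$ with
$0<d(x)\le1$. On the ball $B(x,d(x))$ we have $0<d<2d(x)$. By the same lemma,
$u+\kappa|\cdot-x|^2$ is superharmonic on this ball for
$\kappa=c\,d(x)^{-m-2}$. Thus $u(x)-\bar u(x,\rho)\ge\kappa\rho^2$ for
$\rho<d(x)$, and
\[
U(x)\ge c_{n,\alpha}\,\kappa\int_0^{d(x)}\rho^{1-2\alpha}\,d\rho
\ge c\,d(x)^{-m-2\alpha}.\qedhere
\]
\end{proof}

\subsection{The Curvature Equation}

The next identity is the conformal covariance of $P_{2\gamma}$, written on the
universal cover. It is standard and is also the starting point of \cite{Z}. Since
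$u$ is singular, we recall why it holds.

\begin{lemma}\label{l:equation}
On $\R^n\setminus\Lambda$ we have $-\Delta U=Q_{2\gamma}\,e^{sw}$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma\ne\frac32$, so that $m\ne0$. In the upper half-space
model let
\[
W_v(x,y)=b\int_{\R^n}\Bigl(\frac{y}{|x-\xi|^2+y^2}\Bigr)^{s}v(\xi)\,d\xi,
\qquad b^{-1}=\int_{\R^n}\frac{d\xi}{(1+|\xi|^2)^{s}} .
\]
Then $\Delta_{g_+}W_v+smW_v=0$. For $v\in C_c^\infty(\R^n)$, the Fourier transform
in $x$ gives (see \cite[Section 3]{CG})
\begin{equation}\label{e:flat}
W_v=y^mA+y^sB,\qquad A|_{y=0}=v,\qquad
N_\gamma B|_{y=0}=-\Delta(-\Delta)^\alpha v,
\end{equation}
with $A$ and $B$ smooth up to $y=0$.

Now take $v=1+mu$, which equals $e^{mw}$ off $\Lambda$. Then \eqref{e:flat} still
holds near any $x_0\in\R^n\setminus\Lambda$. To see this, split $v$ into a test
function and a function vanishing near $x_0$. The second piece contributes nothing
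to $A$. It contributes to each side of the last equation in \eqref{e:flat} through
a constant multiple of the kernel $|x-\xi|^{-2s}$. The two constants agree,
because the equation holds for test functions.

Under the substitution $\xi\mapsto\phi\xi$ with $\phi\in\Gamma$, the kernel of
$W_v$, the function $v$ and the measure $d\xi$ acquire the factors $|\phi'|^{-s}$,
$|\phi'|^{-m}$ and $|\phi'|^n$. Since $s+m=n$, the function $W_v$ is
$\Gamma$-invariant and descends to $X$. The ratio $r/y$ is smooth with boundary
value $e^w$. So $W_v$ is the solution of \eqref{e:poisson}, and
$G|_M=e^{-sw}B|_{y=0}$. Therefore
\[
mQ_{2\gamma}e^{sw}=-\Delta(-\Delta)^\alpha v=-m\Delta U .
\]

Finally let $\gamma\to\frac32$. The function $u$ is monotone in $\gamma$, so
dominated convergence applies to
$\int U\Delta\varphi=\int u\,(-\Delta)^\alpha\Delta\varphi$ for
$\varphi\in C_c^\infty(\R^n\setminus\Lambda)$. Since $Q_{2\gamma}$ is continuous
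in $\gamma$, the identity passes to the limit.
\end{proof}

\section{The Hausdorff Dimension of the Limit Set}

We use Frostman's lemma \cite[Theorem 8.8]{M} in the following form. If
$K\subset\R^n$ is compact and $0<t<\dimH K$, then there is a probability measure
$\mu$ on $K$ with
\begin{equation}\label{e:frostman}
\mu(B(x,\rho))\le C\rho^t\qquad\text{for all }x\in\R^n,\ \rho>0 .
\end{equation}

\begin{proposition}\label{p:dim}
Let $K\subset\R^n$, $n\ge3$, be compact and nonempty, and let $d=\dist(\cdot,K)$
and $a>0$. Suppose that $U\in C^2(\R^n\setminus K)$ satisfies $U\ge0$ and
$\Delta U\le0$, and that $U\ge c\,d^{-a}$ near $K$. Then $\dimH K\le n-2-a$.
\end{proposition}

\begin{proof}
Suppose not. Then \eqref{e:frostman} holds for some probability measure $\mu$ on
$K$ and some $t$ with $n-2-a<t<n-2$. Indeed, if $n-2-a\ge0$ this is Frostman's
lemma, and otherwise we take $t=0$ and a point mass. The potential
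\[
h(x)=\int_K\frac{d\mu(\xi)}{|x-\xi|^{n-2}}
=(n-2)\int_{d(x)}^\infty\frac{\mu(B(x,\rho))}{\rho^{n-1}}\,d\rho
\le C\,d(x)^{t+2-n}
\]
is positive and harmonic off $K$. It tends to $0$ at infinity, and $h=o(d^{-a})$
as $d\to0$.

For any $T>0$, the function $U-Th$ is therefore superharmonic on
$\R^n\setminus K$, tends to $+\infty$ at $K$, and has nonnegative lower limit at
infinity. By the minimum principle, $U\ge Th$. Letting $T\to\infty$ at a fixed
point gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $Q_{2\gamma}\ge0$. Then $\Delta U\le0$ off $\Lambda$ by
Lemma~\ref{l:equation}. By Proposition~\ref{p:lower}, we may apply
Proposition~\ref{p:dim} with $K=\Lambda$ and
$a=m+2\alpha=\frac n2-1+\alpha>0$. We obtain
\[
\dimH\Lambda\le n-2-a=\frac{n-2\gamma}{2},
\]
which is (2).

Suppose that $Q_{2\gamma}>0$. By the compactness of $M$ and the continuity
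recalled in Section~\ref{ss:Q}, we have $Q_{2\gamma'}>0$ for some
$\gamma'\in(\gamma,2)$. Applying (2) to $\gamma'$ gives
$\dimH\Lambda\le\frac{n-2\gamma'}{2}<\frac{n-2\gamma}{2}$, which is (1).
\end{proof}

\section{Examples}

The first example shows that equality can occur in Theorem~\ref{t:main}(2). The
second shows that an upper restriction on $\gamma$ beyond $\gamma<n/2$ is needed.
Both belong to the family of model metrics studied in \cite{GMS}. We write
$\Sigma^k$ for a closed hyperbolic $k$-manifold.

\begin{example}[Equality]
The product $\Sph^3\times\Sigma^2$ has $R_g=4$ and $Q_3\equiv0$; see
\cite[Section 6]{Z}. Its limit set is a circle, so
$\dimH\Lambda=1=\frac{n-2\gamma}{2}$ with $n=5$ and $\gamma=\frac32$.
\end{example}

\begin{example}[Large $\gamma$]\label{e:range}
Let $M^9=\Sph^5\times\Sigma^4$ with the product metric, so that $R_g=20-12>0$. Its
universal cover is $(\R^6\setminus\{0\})\times\R^3$ with the metric
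$|z|^{-2}(|dz|^2+|dz'|^2)$, and $\Lambda$ is a round $3$-sphere. Take
$\gamma=4<n/2$, so that $m=\frac12$. By \cite{GZ}, $P_8$ is the GJMS differential
operator, which is $\Delta^4$ for a flat metric. In $\R^6$ we have
$\Delta|z|^{-a}=a(a-4)|z|^{-a-2}$. Hence
\[
P_81=|z|^{17/2}\Delta^4|z|^{-1/2}
=\prod_{a\in\{\frac12,\frac52,\frac92,\frac{13}2\}}a(a-4)>0,
\]
since exactly two factors are negative. Thus $R_g>0$ and $Q_8>0$, and yet
$\dimH\Lambda=3>\frac12=\frac{n-2\gamma}{2}$.
\end{example}

\end{document}
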